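\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

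\begin{document}
\title{A Short Proof of the Structural Stability of Subsonic and Transonic Spiral Flows for the Steady Euler-Poisson System in a Concentric Cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weng, Yang and Zhang proved that cylindrically symmetric subsonic flows of the steady Euler-Poisson system in a concentric cylinder persist in $C^{2,\al}$ under three-dimensional perturbations of the data. We give a short proof of their theorem. The velocity perturbation is written as a gradient plus an explicit field $\sum f_j\nabla g_j$, whose Clebsch potentials are obtained by integration along streamlines. The momentum equation then holds identically, and only scalar boundary value problems have to be solved. The proof needs no vorticity equation, no div-curl theory and no regularity theory for elliptic systems. It also applies to a prescribed exit pressure and to axi-symmetric perturbations of transonic flows.
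\end{abstract}

\begin{center}
\begin{minipage}{5.5in}
Mathematics Subject Classifications 2020: 35M10, 35Q35, 76G25, 76H05, 76N10.\\
Key words: Euler-Poisson system, structural stability, subsonic flows, transonic flows, Clebsch potentials.
\end{minipage}
\end{center}

\section{Introduction and main results}

We study steady flows of a charged inviscid gas in the concentric cylinder
$\Omega=\{x\in\mathbb R^3: r_0<\sqrt{x_1^2+x_2^2}<r_1,\ |x_3|<1\}$, where $0<r_0<r_1$. They solve the Euler-Poisson system
\begin{equation}\label{EP}
\begin{cases}
\Div(\rho\bu)=0,\\
\Div(\rho\bu\otimes\bu)+\nabla P=\rho\nabla\Phi,\\
\Div\big((\frac12\rho|\bu|^2+\frac{\ga}{\ga-1}P)\bu\big)=\rho\bu\cdot\nabla\Phi,\\
\Delta\Phi=\rho-b.
\end{cases}
\end{equation}
The unknowns are the density $\rho$, the velocity $\bu$, the pressure $P$ and the electrostatic potential $\Phi$. The ion density $b$ and the exponent $\ga>1$ are given. The entropy function $A$, the sound speed $c$ and the generalized Bernoulli function $K$ are defined by
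\[
P=A\rho^\ga,\qquad c^2=\frac{\ga P}{\rho},\qquad K=\frac12|\bu|^2+\frac{c^2}{\ga-1}-\Phi .
\]

Subsonic potential flows for \eqref{EP} in multidimensional nozzles were constructed by Bae, Duan and Xie \cite{BDX16}. They discovered that the terms coupling the velocity potential to $\Phi$ cancel in the linearized energy identity. Flows with vorticity were obtained in \cite{BDX14} in two dimensions and in \cite{BW} under axial symmetry. For a recent global uniqueness result, see \cite{BDX26}.

In three dimensions, the usual construction of rotational flows alternates between a transport equation for the vorticity and a first order elliptic system for the velocity. For the Euler equations this was done by Alber \cite{Alber}, Molinet \cite{Molinet}, and Chen and Xie \cite{CX}. The deformation-curl decomposition of Weng and Xin \cite{WX}, extended to \eqref{EP} by Weng \cite{Weng}, is of this type and gives all unknowns the same regularity. Later applications include \cite{WXY,WYao,XZ}. Recently Weng and Yang \cite{WYang} treated transonic Euler flows in an annular cylinder without a vorticity equation, by a multiplier for the whole first order system. Their result concerns inward flows with $H^4$ data and no electric field.

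The theorems proved here are due to Weng, Yang and Zhang \cite{WYZ}. To formulate them, we use cylindrical coordinates $(r,\theta,x_3)$ and write $\bu=U_1\be_r+U_2\be_\theta+U_3\be_3$, $\omega_1=\be_r\cdot\curl\bu$ and $\p_3=\p_{x_3}$. The boundary of $\Omega$ consists of the closed pieces
\[
\Gamma^0=\{r=r_0\},\qquad \Gamma^1=\{r=r_1\},\qquad \Gamma^w=\{x_3=\pm1\}.
\]
We take $(\bu,A,K,\Phi)$ as unknowns and put
\begin{equation}\label{rho}
\rho=\Big(\frac{\ga-1}{\ga A}\big(K+\Phi-\tfrac12|\bu|^2\big)\Big)^{\frac1{\ga-1}},\qquad T=\frac{\rho^{\ga-1}}{\ga-1}.
\end{equation}
One has $\bu\cdot\nabla\bu=\curl\bu\times\bu+\frac12\nabla|\bu|^2$ and $\frac1{\ga-1}\nabla c^2=\frac1\rho\nabla P+T\nabla A$. Hence, for classical solutions with $\rho,A>0$, system \eqref{EP} is equivalent to
\begin{gather}
\bu\cdot\nabla K=\bu\cdot\nabla A=0,\label{tr}\\
\curl\bu\times\bu=T\nabla A-\nabla K,\label{mom}\\
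\Div(\rho\bu)=0,\qquad \Delta\Phi=\rho-b.\label{ell}
\end{gather}

By a \emph{background flow} we mean a smooth solution $\bar\bu=\bar U_1(r)\be_r+\bar U_2(r)\be_\theta$, $\bar\rho(r)$, $\bar A(r)$, $\bar\Phi(r)$ on $[r_0,r_1]$, for a constant $b=b_0$, such that $\bar\rho,\bar A>0$ and $0<|\bar U_1|<\bar c$. It is \emph{subsonic} if $|\bar\bu|<\bar c$ on $[r_0,r_1]$, and \emph{transonic} if $|\bar\bu|-\bar c$ changes sign. The flows considered in \cite[Propositions 1.1 and 1.2]{WYZ} are of these two kinds. By \eqref{tr}, $\bar K$ and $\bar A$ are constant. Since $\curl\bar\bu$ is parallel to $\be_3$, \eqref{mom} then gives
\begin{equation}\label{irrot}
\curl\bar\bu=0.
\end{equation}

Our purpose is to give a short proof of the main result of \cite{WYZ}, Theorem \ref{th1} below: every subsonic background flow is structurally stable in $C^{2,\al}$. The proof in \cite{WYZ} solves a transport equation for $\omega_1$ and applies the theory of div-curl systems in a domain which is not simply connected. It then constructs a weak solution of a second order system and proves H\"older estimates at the edges. The last derivative of the velocity is obtained by verifying the Agmon-Douglis-Nirenberg conditions for an enlarged $5\times5$ system. We avoid these steps by writing
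\begin{equation}\label{ansatz}
\bu=\bar\bu+\sum_{j=1}^4f_j\nabla g_j+\text{a gradient},
\end{equation}
with potentials $f_j,g_j$ which make \eqref{tr} and \eqref{mom} hold identically. The sum in \eqref{ansatz} is one derivative less regular than $\bu$. However, its curl $\sum\nabla f_j\times\nabla g_j$ is as regular as $\curl\bu$, so the loss can be absorbed in the gradient. Equations \eqref{ell} are then solved by scalar Schauder theory and the Fredholm alternative. With small changes, the argument also proves the other two theorems of \cite{WYZ}, which are Theorems \ref{th2} and \ref{th3} below.

The ingredients have the following origins. Representations such as \eqref{ansatz} go back to Clebsch \cite{Clebsch} and Weber \cite{Weber}. The potential paired with the entropy appears in Seliger and Whitham \cite{SW}, and the one paired with $K$ is the drift function of Lighthill \cite{Lighthill}. Constantin \cite{Constantin} based a local existence proof for the unsteady incompressible Euler equations on Weber's formula, using the fact that its loss of a derivative disappears modulo gradients. Lemma \ref{gain} is a version of the classical vector potential construction; compare \cite{Seth}. The cancellation in \eqref{energy} is that of \cite{BDX16,WYZ}. Reflection across the walls and contraction in a weaker norm are standard, and both are used in \cite{WYZ}. The contribution of this paper is to combine these ideas into a proof which involves only scalar equations.

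Section \ref{sec2} sets up the decomposition \eqref{ansatz}. Section \ref{sec3} states and proves the two theorems on subsonic flows, and Section \ref{sec4} treats transonic flows.

\section{The Clebsch decomposition in cylindrical coordinates}\label{sec2}

Fix $\al\in(0,1)$ and a background flow. The walls will be removed by reflection, so we work on
\[
\N=[r_0,r_1]\times\T,\qquad \T=(\mathbb R/2\pi\mathbb Z)\times(\mathbb R/4\mathbb Z).
\]
Its boundary is the disjoint union of the tori $\Sigma^i=\{r_i\}\times\T$, $i=0,1$, and $\bn$ is the outer unit normal. We write $\|\cdot\|_k$ for the $C^{k,\al}$ norm of a function on its domain. A \emph{gradient} always means the gradient of a single-valued function. For a vector field $\bv$ with cylindrical components $v_1,v_2,v_3$, set
\[
[\bv]_k=\|\bv\|_{k-1}+\|\curl\bv\|_{k-1},\qquad \bv_\tau=(r_0v_2,v_3)|_{\Sigma^0}.
\]
On $\Sigma^0$ one has
\begin{equation}\label{trace}
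(\nabla\psi)_\tau=(\p_\theta\psi,\p_3\psi),\qquad r_0\,\be_r\cdot\curl\bv=\p_\theta(\bv_\tau)_2-\p_3(\bv_\tau)_1 .
\end{equation}

We use two classical facts about scalar equations. In both, $k=1$ or $2$.

\medskip
\noindent\textbf{(F1) Characteristics.} Let $\bu\in C^{2,\al}(\N)$ with $U_1\ne0$ everywhere. The problem $\bu\cdot\nabla y=q$, $y|_{\Sigma^0}=y_0$ has a unique solution, and
\[
\|y\|_k\le C(\|y_0\|_k+\|q\|_k),
\]
where $C$ depends on bounds for $\|\bu\|_2$ and $\|1/U_1\|_2$. Indeed, let $X(s;x)$ be the point of radius $s$ on the streamline through $x$. It is given by the flow of $\bu/U_1$, so it is $C^{2,\al}$ in $(s,x)$, and $y(x)=y_0(X(r_0;x))+\int_{r_0}^r(q/U_1)(X(s;x))\,ds$.

\medskip
\noindent\textbf{(F2) Schauder theory} (\cite[Chapter 6]{GT}, \cite[Chapter 3]{Tro}). On a smooth compact connected Riemannian manifold with boundary, consider the equation $\Div(\mathcal A\nabla y)-\lambda y=q\in C^{k-1,\al}$. Here $\mathcal A$ is smooth, symmetric and positive definite, and $\lambda\in\{0,1\}$. On each boundary component impose either $y=h\in C^{k+1,\al}$, or $\bm\ell\cdot\nabla y=h\in C^{k,\al}$ with $\bm\ell$ smooth and nowhere tangent. Suppose that $\lambda=1$ or that at least one condition is of Dirichlet type. Then there is exactly one $C^2$ solution, and $\|y\|_{k+1}$ is bounded by a constant times the norms of $q$ and $h$. If $\lambda=0$ and $\bm\ell=\mathcal A\bn$ on the whole boundary, the same holds modulo constants, provided $\int q=\int h$.

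\medskip
Let $\bm\beta=(\beta_1,\beta_2)$, $K_{en}$ and $A_{en}$ belong to $C^{2,\al}(\T)$, and let $\eps$ be small. Given any pair $(\bu,\Phi)$ close to $(\bar\bu,\bar\Phi)$ in $C^{2,\al}(\N)$, define $f=(f_1,\dots,f_4)$ by
\begin{equation}\label{f}
\bu\cdot\nabla f=0,\qquad f|_{\Sigma^0}=\eps(\beta_1,\beta_2,K_{en},A_{en}).
\end{equation}
Put $K=\bar K+f_3$ and $A=\bar A+f_4$, so that \eqref{tr} holds, and define $\rho$ and $T$ by \eqref{rho}. Next define $g=(g_1,\dots,g_4)$ by
\begin{equation}\label{g}
\bu\cdot\nabla g=(0,0,1,-T),\qquad g|_{\Sigma^0}=(\theta,x_3,0,0).
\end{equation}
The labels $g_1,g_2$ are multivalued, like $\theta$ and $x_3$. Precisely, $g=(\theta,x_3,0,0)+\tilde g$, where $\tilde g$ is single-valued, vanishes on $\Sigma^0$, and solves $\bu\cdot\nabla\tilde g=(-U_2/r,-U_3,1,-T)$. By (F1), $f$ and $\tilde g$ lie in $C^{2,\al}(\N)$. Therefore both
\begin{equation}\label{v}
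\bv:=\sum_{j=1}^4f_j\nabla g_j\qquad\text{and}\qquad\curl\bv=\sum_{j=1}^4\nabla f_j\times\nabla g_j
\end{equation}
are well defined and lie in $C^{1,\al}(\N)$. Since $(\nabla f_j\times\nabla g_j)\times\bu=(\bu\cdot\nabla f_j)\nabla g_j-(\bu\cdot\nabla g_j)\nabla f_j$, equations \eqref{f} and \eqref{g} give
\begin{equation}\label{key}
\curl\bv\times\bu=T\nabla A-\nabla K,\qquad \bv_\tau=\eps\bm\beta .
\end{equation}

\begin{lemma}[Equivalence]\label{equiv}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] $\bu-\bar\bu-\bv$ is a gradient on $\N$.
\item[(ii)] The momentum equation \eqref{mom} holds, and $(\bu-\bar\bu)_\tau-\eps\bm\beta$ is a gradient on $\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\by=\bu-\bar\bu-\bv$. By \eqref{irrot} and \eqref{key}, statement (ii) says that $\curl\by\times\bu=0$ and that $\by_\tau$ is a gradient. Thus (i) implies (ii).

Conversely, (ii) gives $\curl\by=\mu\bu$ with $\mu\in C^1$, and $\mu=0$ on $\Sigma^0$ by \eqref{trace}. Taking the divergence gives $\bu\cdot\nabla\mu+\mu\Div\bu=0$, so $\mu\equiv0$. Every loop in $\N$ can be pushed radially into $\Sigma^0$, where $\by$ has no circulation. Hence $\by$ is a gradient.
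\end{proof}

Only the implication (i)$\Rightarrow$(ii) is needed for existence. The next lemma recovers the derivative lost in \eqref{v}.

\begin{lemma}\label{gain}
Every vector field $\bv$ on $\N$ with $[\bv]_2<\infty$ can be written as $\bv=\bw+\nabla\chi$, with
\[
\|\bw\|_k+\|\chi\|_k\le C[\bv]_k,\qquad k=1,2 .
\]
\end{lemma}

\begin{proof}
Represent each field by its covariant components $(v_1,rv_2,v_3)$, and treat $(r,\theta,x_3)$ as Cartesian coordinates $(z_1,z_2,z_3)$. Gradients remain gradients, and the components of the curl are multiplied by $r,1,r$. So it suffices to prove the lemma for the Cartesian operators in $z$.

By (F2), the three scalar problems
\[
(1-\Delta)\ba=\bv\ \text{ in }\N,\qquad a_1=\p_1a_2=\p_1a_3=0\ \text{ on }\p\N
\]
have a solution with $\|\ba\|_{k+1}\le C\|\bv\|_{k-1}$. Let $\bB=\curl\ba\in C^{2,\al}$. On $\p\N$ we have $B_2=\p_3a_1-\p_1a_3=0$ and $B_3=\p_1a_2-\p_2a_1=0$, and hence $\p_1B_1=-\p_2B_2-\p_3B_3=0$. Since $(1-\Delta)\bB=\curl\bv$, (F2) gives $\|\bB\|_{k+1}\le C\|\curl\bv\|_{k-1}$. Finally,
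\[
\bv=\ba-\Delta\ba=\ba+\curl\bB-\nabla\Div\ba ,
\]
so we may take $\bw=\ba+\curl\bB$ and $\chi=-\Div\ba$.
\end{proof}

\section{Structural stability of subsonic spiral flows}\label{sec3}

In this section the background flow is subsonic, and $b=b_0+\eps\tilde b$ with $\tilde b\in C^\al(\bar\Omega)$.

\subsection{Main theorems}

All boundary data are functions of $(\theta,x_3)$. The conditions common to both theorems are
\begin{equation}\label{BC}
\begin{cases}
(K,A,\Phi)=(\bar K,\bar A,\bar\Phi)+\eps(K_{en},A_{en},\Phi_{en})&\text{on }\Gamma^0,\\
\Phi=\bar\Phi+\eps\Phi_{ex}&\text{on }\Gamma^1,\\
U_3=\p_3\Phi=0&\text{on }\Gamma^w,
\end{cases}
\end{equation}
with data satisfying
\begin{equation}\label{cp}
K_{en},A_{en},\Phi_{en},\Phi_{ex}\in C^{2,\al},\qquad \p_3(K_{en},A_{en},\Phi_{en},\Phi_{ex})=0\ \text{ at }x_3=\pm1 .
\end{equation}

In the first problem, the radial momentum is prescribed on both cylinders and the radial vorticity on the inner one:
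\begin{equation}\label{BC1}
\begin{cases}
\rho U_1=\bar\rho\bar U_1+\eps m_{en},\quad \omega_1=\eps\omega_{en}&\text{on }\Gamma^0,\\
\rho U_1=\bar\rho\bar U_1+\eps m_{ex}&\text{on }\Gamma^1.
\end{cases}
\end{equation}
Here $m_{en},m_{ex}\in C^{2,\al}$ and $\omega_{en}\in C^{1,\al}$ satisfy
\begin{equation}\label{cp1}
\p_3m_{en}=\p_3m_{ex}=\omega_{en}=0\ \text{ at }x_3=\pm1,\qquad
\int_{-1}^1\!\int_0^{2\pi}(r_1m_{ex}-r_0m_{en})\,d\theta\,dx_3=0 .
\end{equation}

\begin{theorem}[{\cite[Theorem 3.1]{WYZ}}]\label{th1}
Assume \eqref{cp} and \eqref{cp1}. There are constants $\eps_0,C_0>0$, depending only on the background flow, $\al$ and the norms of the data, with the following property. For $0<\eps<\eps_0$, problem \eqref{EP}, \eqref{BC}, \eqref{BC1} has a subsonic solution $(\bu,A,K,\Phi)\in C^{2,\al}(\bar\Omega)$ such that
\begin{equation}\label{est}
\|(\bu,A,K,\Phi)-(\bar\bu,\bar A,\bar K,\bar\Phi)\|_{C^{2,\al}(\bar\Omega)}\le C_0\eps .
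\end{equation}
\end{theorem}

In the second problem, the tangential velocity is prescribed on the inner cylinder and the pressure on the outer one:
\begin{equation}\label{BC2}
(U_2,U_3)=(\bar U_2+\eps U_{2,en},\,\eps U_{3,en})\ \text{ on }\Gamma^0,\qquad P=\bar P+\eps P_{ex}\ \text{ on }\Gamma^1 .
\end{equation}
Here $U_{2,en},U_{3,en},P_{ex}\in C^{2,\al}$ satisfy
\begin{equation}\label{cp2}
\p_3U_{2,en}=U_{3,en}=\p_3^2U_{3,en}=\p_3P_{ex}=0\ \text{ at }x_3=\pm1 .
\end{equation}

\begin{theorem}[{\cite[Theorem 3.2]{WYZ}}]\label{th2}
Assume \eqref{cp} and \eqref{cp2}. Then the conclusion of Theorem \ref{th1} holds for problem \eqref{EP}, \eqref{BC}, \eqref{BC2}.
\end{theorem}

\begin{remark}
The term $\bar U_2$ in \eqref{BC2} is missing in the arXiv version of \cite{WYZ}. Letting $\eps\to0$ in \eqref{est} shows that it must be present.
\end{remark}

\subsection{The proof of Theorem \ref{th1}}\label{main}

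Call a function on $\N$ or $\T$ even or odd according to its parity under $x_3\mapsto2-x_3$. This reflection fixes both $x_3=1$ and $x_3=-1$ modulo $4$. Call a vector field \emph{symmetric} if its first two components are even and its third is odd.

Extend $\omega_{en}$ as an odd function, and all other data, including $\tilde b$, as even functions. By \eqref{cp} and \eqref{cp1}, the extensions keep their regularity. Being odd, $\omega_{en}$ has mean zero, so the equation $(\p_\theta^2+\p_3^2)\eta=r_0\omega_{en}$ has an odd solution $\eta\in C^{3,\al}(\T)$. We choose
\begin{equation}\label{beta}
\bm\beta=(-\p_3\eta,\p_\theta\eta),\qquad\text{so that}\qquad \p_\theta\beta_2-\p_3\beta_1=r_0\omega_{en}.
\end{equation}
The iteration takes place in
\[
\mathcal S_\delta=\big\{\bW=(\bV,\phi)\in C^{2,\al}(\N):\ \bV\text{ symmetric},\ \phi\text{ even},\ \|\bW\|_2\le\delta\big\}.
\]
Below, $\eps$ and $\delta$ are small, and the constants $C$ do not depend on them.

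\medskip
\textbf{Step 1. The potentials.} Given $\bW\in\mathcal S_\delta$, put $(\bu,\Phi)=(\bar\bu,\bar\Phi)+\bW$, and define $f,K,A,\rho,g,\bv$ as in Section \ref{sec2}. By (F1) and \eqref{v},
\begin{equation}\label{fg}
\|f\|_2\le C\eps,\qquad\|\nabla g\|_1\le C,\qquad[\bv]_2\le C\eps .
\end{equation}
By \eqref{rho}, the linearizations of $\rho$ and $\rho\bu$ with respect to $\bW$ at the background flow are
\[
\sigma(\bW)=\frac{\bar\rho}{\bar c^2}(\phi-\bar\bu\cdot\bV),\qquad \bJ(\bW)=\bar\rho\bV+\sigma(\bW)\bar\bu .
\]
Denote the remainders by
\begin{equation}\label{FG}
\bF=\rho\bu-\bar\rho\bar\bu-\bJ(\bW),\qquad G=\rho-\bar\rho-\sigma(\bW)-\eps\tilde b .
\end{equation}
The components of $\bF$ and $G+\eps\tilde b$ are smooth functions of $(r,\bW,f)$. They vanish at $(\bW,f)=0$, and so do their first derivatives in $\bW$. Taylor's formula gives
\begin{equation}\label{FGest}
\|\bF\|_2+\|G\|_0\le C(\eps+\|\bW\|_2^2).
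\end{equation}

Let $(m,\phi_b)=\eps(-m_{en},\Phi_{en})$ on $\Sigma^0$ and $(m,\phi_b)=\eps(m_{ex},\Phi_{ex})$ on $\Sigma^1$. Then $\int_{\p\N}m=0$ by \eqref{cp1}. We claim that $\bW$ yields a solution of \eqref{EP}, \eqref{BC}, \eqref{BC1} as soon as
\begin{equation}\label{lin}
\begin{cases}
\bV-\bv\ \text{ is a gradient},\\
\Div(\bJ(\bW)+\bF)=0,\quad \Delta\phi=\sigma(\bW)+G&\text{in }\N,\\
(\bJ(\bW)+\bF)\cdot\bn=m,\quad \phi=\phi_b&\text{on }\p\N.
\end{cases}
\end{equation}
Indeed, \eqref{tr} and the conditions on $K$ and $A$ hold by construction. The first line of \eqref{lin} gives \eqref{mom} by Lemma \ref{equiv}, and it gives $\omega_1=\eps\omega_{en}$ on $\Sigma^0$ by \eqref{trace} and \eqref{beta}. The second line is \eqref{ell}, and the third consists of the conditions on $\rho U_1$ and $\Phi$. The conditions on $\Gamma^w$ follow from the parities.

\medskip
\textbf{Step 2. The linear problem.} We now freeze $\bv,\bF,G$ and regard \eqref{lin} as a linear problem for $\bW$.

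\begin{lemma}\label{linear}
Let $[\bv]_2<\infty$, let $\bF,m,\phi_b\in C^{2,\al}$ and $G\in C^\al$, and suppose that $\int_{\p\N}m=0$. Then \eqref{lin} has a unique solution $\bW\in C^{2,\al}(\N)$, and
\begin{equation}\label{linest}
\|\bW\|_k\le C\big([\bv]_k+\|\bF\|_k+\|G\|_0+\|m\|_k+\|\phi_b\|_2\big),\qquad k=1,2 .
\end{equation}
\end{lemma}

\begin{proof}
With $\bw$ from Lemma \ref{gain}, the first line of \eqref{lin} says that $\bV=\bw+\nabla\psi$ for some $\psi$. After absorbing $\bJ(\bw,0)$ into $\bF$ and $\sigma(\bw,0)$ into $G$, we may assume that $\bw=0$. Then
\[
\bJ(\bW)=\mathcal A\nabla\psi+\frac{\bar\rho}{\bar c^2}\,\phi\,\bar\bu,\qquad
\mathcal A=\bar\rho\Big(I-\frac{\bar\bu\otimes\bar\bu}{\bar c^2}\Big),
\]
and $\mathcal A$ is positive definite because $|\bar\bu|<\bar c$.

First let $(\psi,\phi)\in C^2$ be a solution with zero data. Multiply the two equations by $\psi$ and $\phi$, integrate by parts, and add. The mixed terms cancel:
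\begin{equation}\label{energy}
0=\int_\N\Big(\bJ(\bW)\cdot\nabla\psi+|\nabla\phi|^2+\sigma(\bW)\phi\Big)
=\int_\N\Big(\mathcal A\nabla\psi\cdot\nabla\psi+|\nabla\phi|^2+\frac{\bar\rho}{\bar c^2}\phi^2\Big).
\end{equation}
Hence $\nabla\psi=0$ and $\phi=0$, which proves uniqueness.

For existence, fix any $\phi\in C^{1,\al}(\N)$. The two conditions on $\bJ(\bW)+\bF$ in \eqref{lin} form a conormal problem for $\psi$. Since $\int_{\p\N}m=0$, (F2) determines $\nabla\psi$ and gives
\begin{equation}\label{psi}
\|\nabla\psi\|_k\le C(\|\phi\|_k+\|\bF\|_k+\|m\|_k)
\end{equation}
for $k=1$, and also for $k=2$ if $\phi\in C^{2,\al}$. Let $\hat\phi\in C^{2,\al}$ solve $\Delta\hat\phi=\sigma(\nabla\psi,\phi)+G$ with $\hat\phi=\phi_b$ on $\p\N$. Problem \eqref{lin} is equivalent to $\hat\phi=\phi$.

Write $\hat\phi=\mathcal L\phi+\phi_*$, where $\mathcal L$ is the linear map obtained with zero data and $\|\phi_*\|_2$ is bounded by the right side of \eqref{linest} for $k=1$. The map $\mathcal L$ is bounded from $C^{1,\al}$ to $C^{2,\al}$, hence compact on $C^{1,\al}$. By \eqref{energy}, $I-\mathcal L$ is injective, so it is invertible by the Fredholm alternative. Thus $\phi=\mathcal L\phi+\phi_*$ has a solution, and
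\[
\|\phi\|_2\le C\|\phi\|_1+\|\phi_*\|_2\le C\|\phi_*\|_2 .
\]
Together with \eqref{psi}, this proves \eqref{linest}.
\end{proof}

For $\bW\in\mathcal S_\delta$, let $\mathcal P\bW$ be the solution given by Lemma \ref{linear} for the data of Step 1. Every problem solved so far is invariant under the reflection and has a unique solution. Therefore $f_2$ and $\tilde g_2$ are odd, and the other components of $f$ and $\tilde g$ are even. Consequently $\bv$ and $\bF$ are symmetric, $G$ is even, and $\mathcal P\bW$ has the parities required in $\mathcal S_\delta$. By \eqref{fg}, \eqref{FGest} and \eqref{linest},
\begin{equation}\label{into}
\|\mathcal P\bW\|_2\le C_*(\eps+\|\bW\|_2^2).
\end{equation}

\medskip
\textbf{Step 3. The fixed point.} Let $\bW,\bW'\in\mathcal S_\delta$ and $d=\|\bW-\bW'\|_1$. Quantities built from $\bW'$ carry a prime. The differences $f-f'$ and $g-g'$ are single-valued, vanish on $\Sigma^0$, and satisfy
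\[
\bu\cdot\nabla(f-f')=(\bV'-\bV)\cdot\nabla f',\qquad
\bu\cdot\nabla(g-g')=(\bV'-\bV)\cdot\nabla g'+(0,0,0,T'-T).
\]
By (F1) and \eqref{fg}, we get first $\|f-f'\|_1\le C\eps d$ and then $\|g-g'\|_1\le Cd$. The bilinear formulas \eqref{v} and the mean value theorem applied to \eqref{FG} now give
\[
[\bv-\bv']_1\le C\eps d,\qquad \|\bF-\bF'\|_1+\|G-G'\|_0\le C(\eps+\delta)d .
\]
Apply \eqref{linest} with $k=1$ to the difference of the two linear problems. After enlarging $C_*$, which we may take to be at least $1$, we obtain
\begin{equation}\label{contr}
\|\mathcal P\bW-\mathcal P\bW'\|_1\le C_*(\eps+\delta)\|\bW-\bW'\|_1 .
\end{equation}

Fix a small $\delta\le1/(4C_*)$ and let $\eps_0\le\delta/(2C_*)$. By \eqref{into} and \eqref{contr}, $\mathcal P$ maps $\mathcal S_\delta$ into itself and is a contraction for $\|\cdot\|_1$. By the Arzel\`a-Ascoli theorem, $\mathcal S_\delta$ is complete for this norm. Hence $\mathcal P$ has a unique fixed point $\bW$ in $\mathcal S_\delta$, and Step 1 turns it into a solution. From \eqref{into} we get $\|\bW\|_2\le C_*\eps+\frac14\|\bW\|_2$, which together with \eqref{fg} gives \eqref{est}. For small $\eps_0$, \eqref{est} implies that the flow is subsonic. Theorem \ref{th1} is proved.\qed

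\subsection{The proof of Theorem \ref{th2} and local uniqueness}

For Theorem \ref{th2}, only the boundary conditions for $\psi$ change.

\begin{lemma}\label{linear2}
Let $\bm\ell=\ell_1\be_r+\ell_2\be_\theta$, where $\ell_1\neq0$ and $\ell_2$ are constants. In \eqref{lin}, replace the condition $(\bJ(\bW)+\bF)\cdot\bn=m$ by
\begin{equation}\label{newbc}
\bV_\tau=\bv_\tau\ \text{ on }\Sigma^0,\qquad \bm\ell\cdot\bV=h\ \text{ on }\Sigma^1,
\end{equation}
where $\bv_\tau,h\in C^{2,\al}$. Then Lemma \ref{linear} holds with $\|\bv_\tau\|_k+\|h\|_k$ in place of $\|m\|_k$.
\end{lemma}

\begin{proof}
Write $\bv=\bw+\nabla\chi$ and $\bV=\bw+\nabla\psi$ as before. After fixing the additive constant in $\psi$, conditions \eqref{newbc} read
\[
\psi=\chi\ \text{ on }\Sigma^0,\qquad\bm\ell\cdot\nabla\psi=h-\bm\ell\cdot\bw\ \text{ on }\Sigma^1 .
\]
Since $(\nabla\chi)_\tau=\bv_\tau-\bw_\tau$, we have $\|\chi|_{\Sigma^0}\|_{k+1}\le C([\bv]_k+\|\bv_\tau\|_k)$. So (F2) again determines $\psi$ from $\phi$, with the analogue of \eqref{psi}.

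In \eqref{energy}, the only possible new term is $\int_{\Sigma^1}\psi\,\bJ(\bW)\cdot\be_r$. For zero data, $\phi=0$ and $\ell_1\p_r\psi=-\ell_2r_1^{-1}\p_\theta\psi$ on $\Sigma^1$. The integrand is thus a constant multiple of $\psi\,\p_\theta\psi$, and the integral vanishes. The Fredholm argument is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Extend $U_{3,en}$ as an odd function and the other data as even functions. By \eqref{cp} and \eqref{cp2}, this preserves their regularity. Take $\bm\beta=(r_0U_{2,en},U_{3,en})$, so that the first condition in \eqref{BC2} is $\bV_\tau=\bv_\tau$. Since
\[
K+\Phi-\tfrac12|\bu|^2=\tfrac{\ga}{\ga-1}A^{1/\ga}P^{1-1/\ga},
\]
the pressure condition is equivalent to $\bar\bu\cdot\bV=h$ on $\Sigma^1$, where
\[
h=\Big(K+\bar\Phi+\eps\Phi_{ex}-\tfrac12|\bar\bu|^2-\tfrac{\ga}{\ga-1}A^{1/\ga}(\bar P+\eps P_{ex})^{1-1/\ga}\Big)-\tfrac12|\bV|^2 .
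\]
The bracket is a smooth function of $(f,\eps\Phi_{ex},\eps P_{ex})$ which vanishes at the origin. Hence
\[
\|h\|_2\le C(\eps+\|\bW\|_2^2),\qquad\|h-h'\|_1\le C(\eps+\delta)d .
\]
Also $\bv_\tau=\bv'_\tau=\eps\bm\beta$. Define $\mathcal P$ by Lemma \ref{linear2}, with $\bm\ell=\bar\bu|_{\Sigma^1}$ and with $h$ frozen along with $\bv,\bF,G$. Then \eqref{into} and \eqref{contr} hold, and the proof ends as in Section \ref{main}.
\end{proof}

We also record a uniqueness statement, whose proof will be used again in Section \ref{sec4}.

\begin{proposition}\label{unique}
There is $\delta_0>0$ such that, for $0<\eps<\eps_0$, the problem of Theorem \ref{th2} has at most one solution within distance $\delta_0$ of the background flow in $C^{2,\al}(\bar\Omega)$. The same holds for the problem of Theorem \ref{th1} under the normalization $\int_{\Gamma^0}(U_2-\bar U_2)=0$.
\end{proposition}

\begin{proof}
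We first show that any such solution can be reflected. On $\Gamma^w$, the vertical momentum equation gives $\p_3P=0$, that is, $\p_3\rho=-\rho\,\p_3A/(\ga A)$. Let $\bu_\parallel$ and $\nabla_\parallel$ denote the horizontal Cartesian components of $\bu$ and $\nabla$. Differentiating the horizontal momentum equations and the equation for $A$ in $x_3$, we find on $\Gamma^w$ that
\begin{align*}
(\bu\cdot\nabla+\p_3U_3)\,\p_3\bu_\parallel+(\p_3\bu_\parallel\cdot\nabla_\parallel)\bu_\parallel+\frac{\p_3A}{\ga A\rho}\nabla_\parallel P&=0,\\
(\bu\cdot\nabla+\p_3U_3)\,\p_3A+\p_3\bu_\parallel\cdot\nabla_\parallel A&=0 .
\end{align*}
This is a homogeneous linear system of ordinary differential equations for $(\p_3\bu_\parallel,\p_3A)$ along the streamlines in $\Gamma^w$. All these streamlines meet $\Gamma^0$.

On $\Gamma^0\cap\Gamma^w$ we have $\p_3A=\p_3K=0$ by \eqref{cp}. There also $\p_3U_2=0$, either by \eqref{cp2} or because $\omega_1=\p_\theta U_3=0$. It follows that $0=\p_3K=U_1\p_3U_1$ there. So the initial values vanish, and $\p_3(U_1,U_2,A,\rho,K)=0$ on all of $\Gamma^w$. The $x_3$-derivative of the continuity equation then gives $\p_3^2U_3=0$ on $\Gamma^w$. Hence the reflected flow is a $C^{2,\al}$ solution on $\N$, and $\bW=(\bu-\bar\bu,\Phi-\bar\Phi)$ lies in $\mathcal S_\delta$ if $\delta_0$ is small.

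By (F1), the functions $K$ and $A$ of this solution are those given by \eqref{f}. In the setting of Theorem \ref{th2}, $\bV_\tau-\eps\bm\beta=0$. In the setting of Theorem \ref{th1}, this field on $\T$ is curl-free by \eqref{trace} and \eqref{beta}. It has mean zero, by \eqref{beta}, the normalization and the oddness of $V_3$, so it is a gradient. In both cases $\bV-\bv$ is a gradient by Lemma \ref{equiv}. Thus $\bW$ is the fixed point of $\mathcal P$.
\end{proof}

\begin{remark}
The solution constructed in Section \ref{main} satisfies the normalization. Some normalization is needed: adding a constant to $\beta_1$ in \eqref{beta} produces a solution with the same data and a different circulation around the axis.
\end{remark}

\section{Structural stability of axi-symmetric transonic flows}\label{sec4}

We now allow any background flow, and assume that $\tilde b\in C^\al(\bar\Omega)$ and all boundary data are independent of $\theta$. A flow is axi-symmetric if its cylindrical components are independent of $\theta$. In addition to \eqref{BC}, we prescribe
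\begin{equation}\label{BC3}
(U_2,U_3)=(\bar U_2+\eps U_{2,en},\,\eps U_{3,en})\ \text{ on }\Gamma^0,\qquad U_1=\bar U_1+\eps U_{1,ex}\ \text{ on }\Gamma^1,
\end{equation}
where $U_{2,en},U_{3,en},U_{1,ex}\in C^{2,\al}([-1,1])$ satisfy
\begin{equation}\label{cp3}
\p_3U_{2,en}=U_{3,en}=\p_3^2U_{3,en}=\p_3U_{1,ex}=0\ \text{ at }x_3=\pm1 .
\end{equation}

\begin{theorem}[{\cite[Theorem 4.1]{WYZ}}]\label{th3}
Assume \eqref{cp} and \eqref{cp3}. There are constants $\eps_0,C_0>0$, depending only on the background flow, $\al$ and the norms of the data, such that for $0<\eps\le\eps_0$ problem \eqref{EP}, \eqref{BC}, \eqref{BC3} has exactly one axi-symmetric solution satisfying \eqref{est}. If the background flow is transonic, so is this solution.
\end{theorem}

\begin{remark}
The conditions $\p_3\Phi_{en}(\pm1)=\p_3\Phi_{ex}(\pm1)=0$ in \eqref{cp} are not listed in \cite[Section 4]{WYZ}. They are necessary, because $\Phi\in C^1(\bar\Omega)$ and $\p_3\Phi=0$ on $\Gamma^w$.
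\end{remark}

\begin{proof}[Proof of Theorem \ref{th3}]
We repeat the proof of Theorem \ref{th2} with $\bm\ell=\be_r$ and $h=\eps U_{1,ex}$, in the set of axi-symmetric elements of $\mathcal S_\delta$. By uniqueness in (F1) and (F2), the quantities $f,\tilde g,\bv,\bw,\chi,\bF,G$ are all axi-symmetric. If $\bV=\bw+\nabla\psi$ is axi-symmetric, so is $\psi$, because $\p_\theta\psi$ is independent of $\theta$ and has mean zero in $\theta$.

The inequality $|\bar\bu|<\bar c$ entered the construction only through the positivity of $\mathcal A$, which was used to solve for $\psi$ and in \eqref{energy}. For $\psi=\psi(r,x_3)$,
\begin{gather*}
\Div(\mathcal A\nabla\psi)=\frac1r\p_r\Big(r\bar\rho\Big(1-\frac{\bar U_1^2}{\bar c^2}\Big)\p_r\psi\Big)+\bar\rho\,\p_3^2\psi,\\
\mathcal A\nabla\psi\cdot\nabla\psi=\bar\rho\Big(1-\frac{\bar U_1^2}{\bar c^2}\Big)(\p_r\psi)^2+\bar\rho\,(\p_3\psi)^2 .
\end{gather*}
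Since $|\bar U_1|<\bar c$, the operator is elliptic on $[r_0,r_1]\times\mathbb R/4\mathbb Z$, where (F2) applies, and the quadratic form is positive. So Lemma \ref{linear2} holds in the axi-symmetric class, and the fixed point argument gives a solution satisfying \eqref{est}.

The proof of Proposition \ref{unique} applies without change and gives uniqueness once $C_0\eps_0\le\delta_0$. Finally, if $|\bar\bu|-\bar c$ takes both signs, then by \eqref{est} so does $|\bu|-c$ when $\eps_0$ is small.
\end{proof}

\end{document}
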